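\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\polylog}{polylog}
\def\cC{\mathcal{C}}

\begin{document}

\title{An elementary proof that strongly sublinear separators force polynomial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a subgraph-closed class whose $n$-vertex graphs have balanced
separators of order $O(n^{1-\delta})$. Esperet and Raymond proved that the
depth-$r$ minors of these graphs have average degree
$O\big((r\polylog r)^{1/\delta}\big)$. We give a short proof from first
principles, in which a union bound and an induction take the place of
expanders, tree-width and tree-width sparsifiers. For $0<\delta<1$ it yields
the bound $O(r^{1/\delta-1})$, which is optimal up to a constant factor.
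\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $r\ge 0$ be an integer. A graph $H$ is a \emph{depth-$r$ minor} of a graph
$G$ if $G$ has pairwise vertex-disjoint subgraphs $G_v$, $v\in V(H)$, each of
radius at most $r$, such that some edge of $G$ joins $G_u$ to $G_v$ whenever
$uv\in E(H)$. A class $\cC$ has \emph{expansion bounded by $f$} if, for each
$r$, no depth-$r$ minor of a member of $\cC$ has average degree more than
$f(r)$. When this holds for a polynomial $f$, the class has \emph{polynomial
expansion}. A class is \emph{monotone} if it contains all subgraphs of its
members. Graphs are finite and simple throughout.

\smallskip

By a \emph{cut} of an $n$-vertex graph we mean a partition $(A,S,B)$ of its
vertex set into three possibly empty parts. Its \emph{order} is $|S|$, and it
is \emph{balanced} if $|A|,|B|\le\frac23n$. An edge \emph{crosses} the cut if
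it has one end in $A$ and the other in $B$. A \emph{separator} is a cut that
no edge crosses (in~\cite{DN16,ER18} it is written as the pair
$(A\cup S,B\cup S)$).

\smallskip

By a theorem of Plotkin, Rao, and Smith~\cite{PRS94}, polynomial expansion
guarantees balanced separators of order $O(n^{1-\delta})$ for some $\delta>0$.
Dvo\v r\'ak and Norin~\cite{DN16} showed that, conversely, a monotone class
with such separators has expansion $O(r^{5/\delta^2})$. Their conjecture that
the exponent can be made linear in $1/\delta$ was settled by Esperet and
Raymond.

\begin{theorem}[\cite{ER18}]\label{thm:er}
Let $C>0$ and $0<\delta\le1$, and let $\cC$ be a monotone class in which each
$n$-vertex graph has a balanced separator of order at most $Cn^{1-\delta}$.
Then $\cC$ has expansion bounded by
\[
r\mapsto c_1(r+1)^{1/\delta}\big(\tfrac1\delta\log(r+3)\big)^{c_2/\delta},
\]
where $c_1$ and $c_2$ depend only on $C$.
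\end{theorem}

Their proof combines three theorems: the existence of dense expanding
subgraphs (Shapira and Sudakov~\cite{SS15}), the existence of subcubic
subgraphs that nearly preserve tree-width (Chekuri and Chuzhoy~\cite{CC15}),
and the linear bound on tree-width in terms of separators (Dvo\v r\'ak and
Norin~\cite{DN19}). They point out that weaker versions of these would
suffice, but a tree-width sparsifier is still required.
Dvo\v r\'ak~\cite{Dvo21} gave a condensed account of the argument, with the
same three ingredients, and observed that it yields
$O(r^{1/\delta-1}\polylog r)$.

\smallskip

Here we prove the following sharper bound without using any of these
ingredients, or any other result of graph theory.

\begin{theorem}\label{thm:main}
Let $C>0$ and $0<\delta<1$, and let $\cC$ be a monotone class in which each
$n$-vertex graph has a balanced separator of order at most $Cn^{1-\delta}$.
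Then $\cC$ has expansion bounded by
\[
r\mapsto\Big(\frac{2^{14}C}{1-\delta}\Big)^{1/\delta}(r+1)^{1/\delta-1}.
\]
\end{theorem}

Theorem~\ref{thm:er} follows in its whole range $0<\delta\le1$. Indeed, its
hypothesis remains true when $\delta$ is lowered to
$\delta'=\delta/(1+\delta)\le\frac12$. As $1/\delta'=1+1/\delta$,
Theorem~\ref{thm:main} applied with $\delta'$ bounds the expansion by
$c_1^{1+1/\delta}(r+1)^{1/\delta}$, where $c_1=2^{15}C$. Since
$\frac1\delta\log(r+3)\ge\log3>1$, any $c_2>0$ with $(\log 3)^{c_2}\ge c_1$
will do.

\smallskip

The dependence on $r$ in Theorem~\ref{thm:main} cannot be improved. For each
$k$, subdivide every edge of $K_k$ exactly
$\lceil k^{\delta/(1-\delta)}\rceil$ times. As shown in~\cite{Dvo21}, the
subgraphs of the resulting graphs have balanced separators of order
$O(n^{1-\delta})$, while their depth-$r$ minors include cliques of order
$\Omega(r^{1/\delta-1})$.

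\smallskip

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:pro} discusses the limits of the method.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The usual way to show that graphs with small separators are sparse is to split
along a separator and apply induction to both sides; see~\cite{LRT79}
and~\cite[Lemma~12]{DN16}. Our main observation is that this induction
tolerates cuts crossed by a small fraction of the edges, and that such cuts
are easy to find in a depth-$r$ minor: it is enough to separate a random
sample of its edges. As in~\cite{DN16,ER18}, we exploit the fact that a sparse
subgraph of the minor comes from a small subgraph of the original graph.
Sampling edges to retain large cuts is a well-known device, used for instance
by Karger~\cite{Kar99} and, for sublinear expanders, by Buci\'c and
Montgomery~\cite{BM24}.

\medskip

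Fix $C$, $\delta$ and $\cC$ as in Theorem~\ref{thm:main}, fix $r\ge0$, and put
\[
K=\frac{12C}{1-\delta}\,(r+1)^{1-\delta}.
\]
For $0<a,x<1$, Bernoulli's inequality $(1-a)^x\le1-ax$ gives
\begin{equation}\label{eq:geo}
\sum_{i\ge0}(1-a)^{ix}\le\frac1{ax}.
\end{equation}

The first lemma balances a separator with respect to a prescribed set of
vertices. It is proved by the standard method of repeatedly splitting the
heavier side (compare~\cite{LT79}).

\begin{lemma}\label{lem:weighted}
Let $G\in\cC$ have $N$ vertices, and let $W\subseteq V(G)$. Then $G$ has a
separator $(A,S,B)$ of order at most $\frac{3C}{1-\delta}N^{1-\delta}$ such
that each of $A$ and $B$ contains at most $\frac23|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
Write $w(X)=|X\cap W|$. We maintain a separator $(A,S,B)$ with
$w(A)\le\frac23|W|$, starting from $(\emptyset,\emptyset,V(G))$. While
$w(B)>\frac23|W|$, take a balanced separator $(A',S',B')$ of $G[B]$ of order
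at most $C|B|^{1-\delta}$, with its sides named so that $w(A')\le w(B')$, and
replace $(A,S,B)$ by $(A\cup A',S\cup S',B')$. This is again a separator of
$G$, and
\[
w(A\cup A')\le\big(|W|-w(B)\big)+\tfrac12w(B)<\tfrac23|W|.
\]
Each step multiplies $|B|$ by at most $\frac23$. So the process stops, and
by~\eqref{eq:geo} the final separator has order at most
$\sum_{i\ge0}C\big((\tfrac23)^iN\big)^{1-\delta}\le\frac{3C}{1-\delta}N^{1-\delta}$.
\end{proof}

The second lemma supplies the cuts for the induction.

\begin{lemma}\label{lem:cut}
Let $0<\eta\le\frac12$, and let $H$ be a depth-$r$ minor of a graph $G\in\cC$.
If $H$ has $n\ge(K/\eta^2)^{1/\delta}$ vertices and $m$ edges, then $H$ has a
balanced cut of order at most $\eta n$ that is crossed by at most $\eta m$
edges.
\end{lemma}

\begin{proof}
Call a cut of $H$ \emph{heavy} if more than $\eta m$ edges cross it. We first
find a set $T$ of at most $2n/\eta$ edges of $H$ such that every heavy cut is
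crossed by an edge of $T$. If $m=0$, take $T=\emptyset$. Otherwise draw
$t=\lfloor2n/\eta\rfloor$ edges uniformly and independently, and note that
$\eta t\ge2n-\eta\ge\frac32n$. There are $3^n$ cuts, so the probability that
some heavy cut is crossed by none of the drawn edges is at most
\[
3^n(1-\eta)^t\le3^ne^{-3n/2}<1.
\]
Hence $T$ exists.

Let $G_v$, $v\in V(H)$, be subgraphs of $G$ as in the definition of a
depth-$r$ minor. Let $x_v$ be a center of $G_v$, and let
$W=\{x_v:v\in V(H)\}$. For each $uv\in T$, choose a path $P_{uv}$ in $G$ from
$x_u$ to $x_v$ with at most $2r$ internal vertices, all of them in $G_u$ or
$G_v$. These paths, together with $W$, form a graph $G'\in\cC$ with at most
$n+2r|T|\le4(r+1)n/\eta$ vertices. Lemma~\ref{lem:weighted}, applied to $G'$
and $W$, gives a separator $(A',S',B')$ of $G'$ that has at most $\frac23n$
vertices of $W$ on each side and satisfies
\[
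|S'|\le\frac{3C}{1-\delta}\Big(\frac{4(r+1)n}{\eta}\Big)^{1-\delta}
\le\frac K\eta\,n^{1-\delta}\le\eta n.
\]

Define a cut $(A,S,B)$ of $H$ by
\[
S=\{v:V(G_v)\cap S'\ne\emptyset\},\quad
A=\{v\notin S:x_v\in A'\},\quad
B=\{v\notin S:x_v\in B'\}.
\]
It is balanced, and $|S|\le|S'|\le\eta n$ because the subgraphs $G_v$ are
disjoint. If an edge $uv\in T$ crossed it, then $P_{uv}$ would join $A'$ to
$B'$ in $G'-S'$, which is impossible. By the choice of $T$, the cut is
therefore not heavy.
\end{proof}

It remains to run the induction, letting $\eta$ decrease as the number of
vertices grows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\ge0$, set
\[
\eta_i=\tfrac1{12}\big(\tfrac34\big)^{i\delta/2},\qquad
n_i=(K/\eta_i^2)^{1/\delta}=\big(\tfrac43\big)^i(144K)^{1/\delta},\qquad
d_i=n_0\exp\Big(3\sum_{j<i}\eta_j\Big).
\]
Let $H$ be a depth-$r$ minor of a graph in $\cC$, with $n$ vertices and $m$
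edges. We show by induction on $i$, for all such $H$, that $n\le n_i$ implies
$2m\le d_in$.

For $i=0$ we have $2m\le n^2\le d_0n$. In the step from $i$ to $i+1$ we may
assume that $n_i<n\le n_{i+1}$, since $d_i\le d_{i+1}$. Let $(A,S,B)$ be the
cut given by Lemma~\ref{lem:cut} for $\eta=\eta_i$. The graphs $H[A\cup S]$
and $H[B\cup S]$ are depth-$r$ minors with at most
$(\frac23+\frac1{12})n=\frac34n\le n_i$ vertices each, and every edge that
does not cross the cut lies in at least one of them. By induction,
\[
2(1-\eta_i)m\le d_i\big(|A\cup S|+|B\cup S|\big)=d_i(n+|S|)\le d_i(1+\eta_i)n.
\]
As $\frac{1+\eta_i}{1-\eta_i}\le1+3\eta_i\le e^{3\eta_i}$, we get
$2m\le d_{i+1}n$, which completes the induction.

Finally, $n_i\to\infty$, and~\eqref{eq:geo} gives
$\sum_{j\ge0}\eta_j\le\frac1{12}\cdot\frac8\delta=\frac2{3\delta}$. So every
depth-$r$ minor of a graph in $\cC$ has average degree at most
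\[
n_0e^{2/\delta}=(144e^2K)^{1/\delta}
\le\Big(\frac{2^{14}C}{1-\delta}\Big)^{1/\delta}(r+1)^{1/\delta-1}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:pro}

Theorem~\ref{thm:main} has the right order of growth in $r$, but we have not
determined the best leading constant. The factor $1/(1-\delta)$ is an artifact
of Lemma~\ref{lem:weighted}. Indeed, the graph in that lemma has tree-width at
most $15CN^{1-\delta}$ by~\cite{DN19}, and a graph of tree-width $k$ has a
separator of order at most $k+1$ that is balanced with respect to any given
set of vertices. Using these two facts in place of the lemma, the proof gives
the bound $(cC)^{1/\delta}(r+1)^{1/\delta-1}$ for all $0<\delta\le1$, with an
absolute constant $c$. How small can $c$ be?

\medskip

One may also ask how far the assumption on separators can be relaxed. In
Lemma~\ref{lem:cut}, one factor $\eta$ pays for the size of the sample and
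another for the order of the cut. With separators of order $n/(\log n)^a$, the
method would thus require $\eta_i$ to be at least of order $i^{-a/2}$, and the
sum of the $\eta_i$ would diverge for $a\le2$. For $r=0$ no sampling is needed,
and the corresponding sum converges as soon as $a>1$. We do not know whether
this difference is inherent.

\begin{prob}
Let $1<a\le2$, and let $\cC$ be a monotone class whose $n$-vertex graphs have
balanced separators of order $O(n/(\log n)^a)$. Must the expansion of $\cC$ be
bounded by some function?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BM24}
M.~Buci\'c and R.~Montgomery,
\emph{Towards the Erd\H{o}s--Gallai cycle decomposition conjecture},
Adv. Math. \textbf{437} (2024), 109434. arXiv:2211.07689.

\bibitem{CC15}
C.~Chekuri and J.~Chuzhoy,
\emph{Degree-3 treewidth sparsifiers},
Proc. 26th ACM--SIAM Symposium on Discrete Algorithms (2015), 242--255.

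\bibitem{Dvo21}
Z.~Dvo\v r\'ak,
\emph{A note on sublinear separators and expansion},
European J. Combin. \textbf{93} (2021), 103273. arXiv:2001.09679.

\bibitem{DN16}
Z.~Dvo\v r\'ak and S.~Norin,
\emph{Strongly sublinear separators and polynomial expansion},
SIAM J. Discrete Math. \textbf{30} (2016), 1095--1101. arXiv:1504.04821.

\bibitem{DN19}
Z.~Dvo\v r\'ak and S.~Norin,
\emph{Treewidth of graphs with balanced separations},
J. Combin. Theory Ser. B \textbf{137} (2019), 137--144.

\bibitem{ER18}
L.~Esperet and J.-F.~Raymond,
\emph{Polynomial expansion and sublinear separators},
European J. Combin. \textbf{69} (2018), 49--53. arXiv:1705.01438.

\bibitem{Kar99}
D.~R.~Karger,
\emph{Random sampling in cut, flow, and network design problems},
Math. Oper. Res. \textbf{24} (1999), 383--413.

\bibitem{LRT79}
R.~J.~Lipton, D.~J.~Rose, and R.~E.~Tarjan,
\emph{Generalized nested dissection},
SIAM J. Numer. Anal. \textbf{16} (1979), 346--358.

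\bibitem{LT79}
R.~J.~Lipton and R.~E.~Tarjan,
\emph{A separator theorem for planar graphs},
SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

\bibitem{PRS94}
S.~Plotkin, S.~Rao, and W.~D.~Smith,
\emph{Shallow excluded minors and improved graph decompositions},
Proc. 5th ACM--SIAM Symposium on Discrete Algorithms (1994), 462--470.

\bibitem{SS15}
A.~Shapira and B.~Sudakov,
\emph{Small complete minors above the extremal edge density},
Combinatorica \textbf{35} (2015), 75--94.

\end{thebibliography}

\end{document}
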